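\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ee}{\mathrm e}
\newcommand{\ima}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Thermalization and cutoff in a chiral Luttinger liquid\\ through alternating quenches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
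\maketitle

\begin{abstract}
We prove that a chiral Luttinger liquid on a ring thermalizes when a band curvature and a density-density interaction are switched on in turn, with random couplings or for typical long times. Each perturbation is integrable by itself and may be arbitrarily weak. The evolution is unitary, and the result holds for every neutral initial vector of given energy and every local observable.

We determine the local state after any large number of cycles. At conformal energy $N$ the slowest initial states need $\frac13\log N$ cycles. The transition takes place in a window of order $\sqrt{\log N}$ and has an explicit Gaussian profile. The proof rests on the boson-fermion correspondence, which turns one cycle into one Picard iteration for the Liouville equation.
\end{abstract}

\tableofcontents

\section{Introduction}\label{introduction}

It is an old problem to prove, for a concrete interacting quantum system without a heat bath, that an arbitrary initial state approaches thermal equilibrium. There has been considerable progress for lattice Hamiltonians. Thermalization is known for coarse-grained densities \cite{ST24,RSTTV24}, for randomly chosen initial states at high temperature \cite{PC24}, and, very recently, for subsystems of a perturbed XX chain started in any computational basis state \cite{XX26}. These results restrict either the observables or the initial states.

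For a single chiral channel, such as a quantum Hall edge, the problem takes a definite form. Energy relaxation along edge channels is seen in experiments \cite{lS10}, but the standard model of the edge, the chiral Luttinger liquid, is integrable. Kovrizhin and Chalker \cite{KC11} computed the stationary electron distribution after the interaction is switched on, and in general it is not a Fermi-Dirac distribution (see also \cite{LS12}). An electron of high energy may even stay near its initial energy \cite{FMGR21}. One expects that interaction and band curvature together lead to true equilibrium. This has been studied by means of golden rule rates \cite{PGM15}, but we know of no proof.

In this paper we give a proof for the case in which the two perturbations act in alternation. The Hamiltonian is then piecewise constant in time, and we make no claim about the time-independent sum of the two. We allow every neutral vector of conformal energy $N$ as initial state, and we compute the expectation of every local observable after $n$ cycles, with an error which vanishes as $N$ and $n$ tend to infinity at arbitrary relative speed. The answer is simple. Energy which initially sits at momentum $p$, in units of the final temperature, becomes thermal after $\frac23\log|p|$ cycles, up to Gaussian fluctuations. Until then it is locally invisible. In particular, after
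\[
n=\tfrac13\log N+s\sqrt{\log N}
\]
cycles, a single hot electron has turned into a thermal state which carries the fraction $\Phi(\sqrt{27/5}\,s)$ of the energy, where $\Phi$ is the standard normal distribution function. No initial state is slower.

The mechanism is the following. The curvature is diagonal in the fermionic occupation numbers, and the interaction is diagonal in the occupation numbers of the $\mathrm U(1)$-current. Fermionic second quantization unitaries which commute with translations and gauge transformations act on the Fock space of the current, and in general they change the number of bosons; on the line this was shown by Bischoff and Tanimoto \cite{BT13}. Each perturbation therefore destroys the conservation laws of the other. We show that suitable generating functions of either set of occupation numbers have small variance in the basis vectors of the other set. This gives a deterministic recursion, one step of which corresponds to the single quench of \cite{KC11}. The recursion turns out to be the Picard iteration for the Liouville equation $(\log G)''=G^2$, and the thermal two-point functions are its fixed points. Our error bounds are summable over all momentum scales, which allows an unbounded number of cycles.

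Several ingredients have appeared in other contexts. Products of random unitaries which are diagonal in two different bases were used to build unitary designs in \cite{NHKW17}. The transition matrix between our two bases consists of squared characters of the symmetric group. It is the M\"oller transform of \cite{Zagier16}, and sampling from its rows and columns is studied in \cite{BGHS25}. A Gaussian cutoff caused by the logarithm of a size-biased fragment is known for classical averaging and exchange models \cite{CDSZ22,CQS25}, and the linear part of our argument follows that idea.

The plan is the following. Section \ref{preliminaries} fixes the two bases, the local observables and the thermal states. Section \ref{quenches} defines the dynamics and relates it to a Markov chain on partitions. In Section \ref{cycle} we analyze one cycle. In Section \ref{equilibrium} we iterate and obtain the main results, Theorem \ref{th:main} and Corollary \ref{co:cutoff}. Section \ref{conclusion} lists what remains open.

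\section{Preliminaries}\label{preliminaries}

\subsection{The chiral fermion on a ring}\label{fermion}

Let $\psi_r$, $r\in\ZZ+\frac12$, satisfy the canonical anticommutation relations on the Fock space whose vacuum $\Omega$ has exactly the modes $r<0$ occupied. We put
\[
\nu_r=\psi_r^*\psi_r,\qquad a_r=\nu_r-1_{r<0},\qquad L_0=\sum_r ra_r .
\]
For an integer $N\ge1$, let $\cH_N$ be the subspace where $\sum_ra_r=0$ and $L_0=N$, and let $\Pi_N$ be the projection onto it. It has the {\bf fermionic basis} $\ket\lambda$, indexed by the partitions $\lambda$ of $N$, in which the modes $\lambda_i-i+\frac12$, $i\ge1$, are occupied. We use the symbols $\nu_r,a_r$ also for the eigenvalues on $\ket\lambda$.

Throughout we write
\[
\ell=\sqrt N .
\]
The ring has circumference $2\pi\ell$, the mode $r$ has momentum $r/\ell$, and the unperturbed Hamiltonian is $H_0=L_0/\ell$. The energy density on $\cH_N$ is then $1/2\pi$, so that $N\to\infty$ is the thermodynamic limit. Any other positive energy density is obtained by changing the unit of length.

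The numbers $\pi_r(\lambda)=ra_r/N$ are nonnegative and sum to $1$. They form the {\bf energy distribution} of $\lambda$. Since $d$ particles and $d$ holes have energy at least $d^2$, we have $\sum_r|a_r|\le2\ell$.

Consider the diagonal operator
\[
X(\theta)=1+2\ima\sin(\theta/2)\sum_ra_r\ee^{\ima r\theta}
\]
with eigenvalues $X_\lambda(\theta)$. The {\bf profile} $w_\lambda$ of $\lambda$ is defined by
\[
X_\lambda(\theta)=1-\tau^2w_\lambda(\tau),\qquad\theta=\tau/\ell .
\]
With $\sinc y=\sin y/y$, the relation $\sum_r a_r=0$ gives
\begin{equation}\label{eq:profile}
w_\lambda(\tau)=\sinc(\theta/2)\sum_r\pi_r(\lambda)\,\frac{\ee^{\ima r\theta}-1}{\ima r\theta}.
\end{equation}
Only modes with $|r|\le N$ contribute. Hence, for $\tau>0$,
\begin{equation}\label{eq:profile-bounds}
|w_\lambda(\tau)|\le1,\qquad|w_\lambda(\tau)-1|\le\theta/4+N\theta/2\le\ell\tau .
\end{equation}

\subsection{The $\mathrm U(1)$-current and the bosonic basis}\label{current}

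We recall the boson-fermion correspondence in the form in which we need it \cite[Lectures 5 and 6]{KR87}. The operators $J_k=\sum_r\psi_{r-k}^*\psi_r$, $k\in\ZZ\setminus\{0\}$, satisfy $J_k^*=J_{-k}$ and $[J_k,J_l]=k\delta_{k+l,0}$, and $J_k\Omega=0$ for $k>0$. For a partition $\mu$ of $N$ with $m_k$ parts equal to $k$, put
\[
|\mu)=z_\mu^{-1/2}\prod_kJ_{-k}^{m_k}\,\Omega,\qquad z_\mu=\prod_kk^{m_k}m_k!\,.
\]
These vectors form an orthonormal basis of $\cH_N$, the {\bf bosonic basis}. We have $J_{-k}J_k|\mu)=km_k|\mu)$ for $k>0$, hence $\sum_{k>0}J_{-k}J_k=N$ on $\cH_N$. The overlaps are
\begin{equation}\label{eq:overlap}
|\langle\lambda|\mu)|^2=\chi^\lambda(\mu)^2/z_\mu ,
\end{equation}
where $\chi^\lambda$ are the irreducible characters of the symmetric group. Finally, on vectors of charge zero, $X(\theta)$ is the coefficient of $z^0$ in the vertex operator
\begin{equation}\label{eq:vertex}
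V_\theta(z)=\exp\Bigl(\sum_{k>0}\frac{2\ima\sin(k\theta/2)}{k}z^kJ_{-k}\Bigr)
\exp\Bigl(\sum_{k>0}\frac{2\ima\sin(k\theta/2)}{k}z^{-k}J_k\Bigr).
\end{equation}

\subsection{Local observables and thermal states}\label{local}

For a bounded interval $I\subset\RR$, let $\CAR(I)$ be the $C^*$-algebra generated by the Fermi fields $\psi(f)$, $f\in L^2(I)$. Its elements are called {\bf local observables}. Once $2\pi\ell>|I|$, it acts on the Fock space of the ring by
\[
\psi(f)^*=\sum_rf_r\psi_r^*,\qquad f_r=\ell^{-1/2}\hat f(r/\ell),\qquad
\hat f(p)=\frac1{\sqrt{2\pi}}\int f(x)\ee^{-\ima px}\dd x .
\]
A unit vector $\Psi\in\cH_N$ thus defines a state $\omega_\Psi$ on $\CAR(I)$. The states $\omega_\lambda$ of the vectors $\ket\lambda$ are gauge invariant and quasi-free.

For $0<\kappa\le1$, the {\bf thermal state} $\varphi_\kappa$ is the gauge invariant quasi-free state with
\[
\varphi_\kappa(\psi(f)^*\psi(g))=\int\frac{\hat f(p)\overline{\hat g(p)}}{1+\ee^{\beta p}}\dd p,\qquad
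\beta=\frac{\pi}{\sqrt{6\kappa}},
\]
and $\varphi_0$ is the vacuum ($\beta=\infty$). The energy density of $\varphi_\kappa$ is $\kappa/2\pi$. Therefore $\varphi_1$ is the equilibrium state which belongs to $\cH_N$. We have the standard Fourier integral
\begin{equation}\label{eq:thermal}
\int\Bigl(\frac1{1+\ee^{\beta p}}-1_{p<0}\Bigr)\ee^{\ima p\tau}\dd p=\ima\tau w^\kappa(\tau),\qquad
1-\tau^2w^\kappa(\tau)=\frac{\sqrt{6\kappa}\,\tau}{\sinh(\sqrt{6\kappa}\,\tau)},
\end{equation}
with $w^0=0$. Note that $0\le w^\kappa\le\kappa$, and that $w^\kappa(\tau)=\kappa+O(\tau^2)$ uniformly in $\kappa$. The map $\kappa\mapsto\varphi_\kappa(A)$ is continuous for every local $A$.

\begin{lemma}\label{lm:local}
Let $A\in\CAR(I)$ and $T=|I|$.
\begin{enumerate}
\item For every $\epsilon>0$ there is $C_\epsilon$ such that, for all large $N$ and all $\lambda$ and $\kappa$,
\[
|\omega_\lambda(A)-\varphi_\kappa(A)|\le\epsilon+C_\epsilon\int_0^T|w_\lambda-w^\kappa|\dd\tau .
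\]
\item $\max_\lambda\|(\Pi_NA-\omega_\lambda(A))\ket\lambda\|\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both left-hand sides are seminorms in $A$ bounded by $2\|A\|$. We may therefore assume that $A$ is a monomial in fields with test functions in $C_c^\infty(I)$.

For the first claim it is enough, by Wick's rule, to take $A=\psi(f)^*\psi(g)$. The Schwartz function $F=\hat f\,\overline{\hat g}$ has the form $F(p)=\int_{-T}^T\gamma(\tau)\ee^{\ima p\tau}\dd\tau$ with $\gamma$ continuous. By the definition of $w_\lambda$ and by \eqref{eq:thermal},
\begin{align}
\omega_\lambda(A)&=\frac1\ell\sum_{r<0}F(r/\ell)+\int_{-T}^T\gamma(\tau)\frac{\ima\tau w_\lambda(\tau)}{\sinc(\tau/2\ell)}\dd\tau,\notag\\
\varphi_\kappa(A)&=\int_{-\infty}^0F(p)\dd p+\int_{-T}^T\gamma(\tau)\,\ima\tau w^\kappa(\tau)\dd\tau .\label{eq:two-point}
\end{align}
The Riemann sum converges to the integral, and $w_\lambda(-\tau)=\overline{w_\lambda(\tau)}$. This proves the claim.

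For the second claim, let $\alpha_x(A)=\ee^{\ima xL_0}A\ee^{-\ima xL_0}$. The mean of $\ee^{\ima x(L_0-N)}$ over $x\in[0,4\pi]$ is a projection which dominates $\Pi_N$. Hence
\[
\|(\Pi_NA-\omega_\lambda(A))\ket\lambda\|^2\le\frac1{4\pi}\int_0^{4\pi}\bigl(\langle\lambda|A^*\alpha_x(A)\ket\lambda-|\omega_\lambda(A)|^2\bigr)\dd x .
\]
By Wick's rule the integrand is a finite sum of products of bounded contractions, and each product contains a contraction between $A^*$ and $\alpha_x(A)$. Such a contraction has the form $\sum_r\eta_rf_r\overline{g_r}\,\ee^{\pm\ima rx}$ with $\eta_r\in\{0,1\}$. Its mean square is at most $\ell^{-1}\|\hat f\|_\infty^2\|g\|_2^2$.
\end{proof}

\section{Alternating quenches}\label{quenches}

\subsection{Fermionic and bosonic pulses}\label{pulses}

We perturb $H_0$ by a band curvature or by a density-density interaction:
\[
H_F=H_0+\delta\sum_r\varepsilon_ra_r,\qquad H_B=H_0+\frac\delta\ell\sum_{k>0}v_kJ_{-k}J_k .
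\]
Here $\delta>0$ is arbitrary. Both operators are translation invariant and preserve $\cH_N$. The first is diagonal in the fermionic basis. The second is quartic in $\psi$ and diagonal in the bosonic basis.

A {\bf fermionic pulse} is a random unitary $F$ on $\cH_N$ which is diagonal in the fermionic basis and whose eigenvalues satisfy $\EE[F_\lambda\overline{F_{\lambda'}}]=0$ for $\lambda\ne\lambda'$. A {\bf bosonic pulse} is defined in the same way with the bosonic basis. The evolution over $n$ {\bf cycles} is
\[
U_n=F_nB_n\cdots F_1B_1F_0,
\]
where the $F_j$ are fermionic pulses, the $B_j$ are bosonic pulses, and all are independent. Our results hold uniformly over all such choices. We have two in mind. In both of them the perturbations lie between $-\delta H_0$ and $\delta H_0$ on $\cH_N$.

\subsubsection*{Two fixed Hamiltonians and typical long durations}
Take the short-range couplings $\varepsilon_r=\exp(-(r/\ell-2^{1/3})^2)$ and $v_k=\exp(-k^2/\ell^2)$. Within each family the exponents are distinct algebraic numbers, because $2^{1/3}\ell$ is irrational. By the Lindemann-Weierstrass theorem each family is linearly independent over $\mathbb Q$. Hence $H_F$ and $H_B$ have simple spectrum on $\cH_N$.

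If $t$ is uniform in $[0,t_*]$ and $t_*\to\infty$, the law of $\ee^{-\ima tH_F}$ converges to the Haar measure on the closure of this one-parameter group. The limit is a fermionic pulse since the spectrum is simple. In the same way $H_B$ gives a bosonic pulse. In this example $\EE$ is the long-time average over the $2n+1$ durations, taken at fixed $N$. Any other couplings with simple spectra would serve as well.

\subsubsection*{Random couplings and a fixed duration}
Take $\varepsilon_r=u_rr/\ell$, where the $u_r$ and the $v_k$ are independent and uniform in $[0,1]$ and are drawn afresh for each pulse. Let every pulse last for the time $4\pi\ell/\delta$. Up to a common phase, the eigenvalues are $\exp(-4\pi\ima\sum_ru_rra_r)$ and $\exp(-4\pi\ima\sum_kv_kkm_k)$. These are pulses, because $2r$ and $2k$ are nonzero integers.

\subsection{A Markov chain on partitions}\label{chain}

Let $\lambda_0,\mu_1,\lambda_1,\mu_2,\lambda_2,\dots$ be the Markov chain in which both steps $\lambda\to\mu$ and $\mu\to\lambda$ have the probability \eqref{eq:overlap}. From now on a subscript on $\lambda$ or $\mu$ denotes time. We write $\EE_\lambda$ for the expectation when $\lambda_0=\lambda$.

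Conjugation by a pulse, followed by the expectation, deletes the off-diagonal entries of a matrix in the corresponding basis. Therefore
\begin{equation}\label{eq:chain}
\EE\,\|MU_n\ket\lambda\|^2=\EE_\lambda\|M\ket{\lambda_n}\|^2
\end{equation}
for every operator $M$ on $\cH_N$. The chain is only a device for computing such averages. No measurement takes place, and $U_n\Psi$ is a pure state for each realization.

\section{The effect of one cycle}\label{cycle}

From here on we fix $T>0$ and let $0<\tau\le T$ and $\theta=\tau/\ell$. Constants $C$, and those implied by $O(\cdot)$, depend only on $T$ unless we say otherwise. For functions on $(0,T]$ we define
\[
Kf(\tau)=\int_0^12(1-s)f(s\tau)\dd s,\qquad\Gamma w(\tau)=\re w(\tau)-\tfrac12\tau^2|w(\tau)|^2 .
\]
The operator $K$ is positive and multiplies $\tau^a$ by $2/((a+1)(a+2))$. We shall use the weights
\[
y_k=\frac{4\sin^2(k\theta/2)}{k^2}=\theta^2\int_0^12(1-s)\cos(ks\theta)\dd s,\qquad k\ge1,
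\]
which satisfy $y_k\le\theta^2$ and $ky_k\le2\theta$. For a partition $\mu$ of $N$ we put
\[
Y(\mu)=\sum_ky_kkm_k\le\tau^2,\qquad R(\mu)=\sum_k(y_kkm_k)^2\le\tau^4 .
\]

\subsection{From fermions to bosons}

Let $h_k=h_k(\lambda)=\sum_r\nu_r(1-\nu_{r-k})$ be the number of ways to move one fermion down by $k$, that is, the number of hooks of length $k$ in $\lambda$. Then $\|J_k\ket\lambda\|^2=h_k$, and so $\sum_{k>0}h_k=N$. Each such move starts at a particle or ends at a hole, hence $h_k\le2\ell$.

\begin{lemma}\label{lm:hooks}
We have
\begin{equation}\label{eq:hooks}
\Gamma w_\lambda(\tau)=\sinc^2(\theta/2)\,\frac1N\sum_{k>0}h_k\cos k\theta ,
\end{equation}
and for all real numbers $t_k$,
\begin{equation}\label{eq:variance}
\Bigl\|\sum_{k>0}t_k(J_{-k}J_k-h_k)\ket\lambda\Bigr\|^2\le2\sum_{k>0}t_k^2h_k(h_k+k).
\end{equation}
\end{lemma}
\begin{proof}
Inserting $\nu_r=1_{r<0}+a_r$, we find
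\[
h_{|k|}=\sum_{|r|>|k|}|a_r|-\sum_ra_ra_{r-k},\qquad k\in\ZZ,
\]
where $h_0=0$. Multiply by $\ee^{\ima k\theta}$ and sum over $k$. This gives
\[
2\sum_{k>0}h_k\cos k\theta=\sum_ra_r\frac{\sin r\theta}{\sin(\theta/2)}-\Bigl|\sum_ra_r\ee^{\ima r\theta}\Bigr|^2
=\frac{1-|X_\lambda(\theta)|^2}{4\sin^2(\theta/2)} .
\]
Since $1-|X_\lambda(\theta)|^2=2\tau^2\Gamma w_\lambda(\tau)$, we obtain \eqref{eq:hooks}.

The vector $J_{-k}J_k\ket\lambda$ is a signed sum over paths, each consisting of a move down by $k$ followed by a move up by $k$. There are $h_k$ first moves $r\to r-k$. Let $\lambda'$ be the result of one of them. That move is no longer available in $\lambda'$, and at most two new ones appear, namely $r+k\to r$ and $r-k\to r-2k$. So $h_k(\lambda')\le h_k+1$. The number of second moves is $\|J_{-k}\ket{\lambda'}\|^2=h_k(\lambda')+k$, and exactly one of them returns to $\lambda$. The returning paths contribute $h_k\ket\lambda$, and there are at most $h_k(h_k+k)$ other paths.

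Each of the other paths empties two modes $r,s$ and fills two further modes $r',s'$, with $r+s=r'+s'$. Given its endpoint, the path is determined by its first move. Exactly two of the differences $r-r'$, $s-s'$, $r-s'$, $s-r'$ are positive. Hence each endpoint is reached by at most two paths, all values of $k$ taken together. Now \eqref{eq:variance} follows from $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\begin{lemma}\label{lm:FB}
For every $\lambda$,
\[
\EE_\lambda Y(\mu_1)=\tau^2K\Gamma w_\lambda(\tau)+O(\tau^4/N),\qquad
\mathrm{Var}_\lambda\,Y(\mu_1)+\EE_\lambda R(\mu_1)\le C\tau^3/\ell .
\]
\end{lemma}
\begin{proof}
The variables $km_k(\mu_1)$ have the joint distribution of the commuting operators $J_{-k}J_k$ in the vector $\ket\lambda$. Thus $\EE_\lambda Y=\sum_ky_kh_k$. The first claim follows from the integral formula for $y_k$, from \eqref{eq:hooks}, and from $1-\sinc^2(\theta/2)\le\theta^2/12$.

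Put $\Sigma=\sum_ky_k^2h_k(h_k+k)$. By \eqref{eq:variance} with $t_k=y_k$, the variance is at most $2\Sigma$. By \eqref{eq:variance} with a single nonzero $t_k$, we have $\EE_\lambda(km_k)^2\le3h_k(h_k+k)$, hence $\EE_\lambda R\le3\Sigma$. Finally,
\[
\Sigma\le(2\ell\theta^4+2\theta^3)\sum_kh_k=2(\tau^4+\tau^3)/\ell .\qedhere
\]
\end{proof}

\subsection{From bosons to fermions}

\begin{lemma}\label{lm:BF}
For every $\mu$, with $Y=Y(\mu)$ and $R=R(\mu)$,
\[
|(\mu|X(\theta)|\mu)-\ee^{-Y}|\le CR,\qquad\|(X(\theta)-\ee^{-Y})|\mu)\|^2\le C(R+\tau^3/\ell).
\]
\end{lemma}
\begin{proof}
Let $\cL_m(t)=\sum_j\binom mj(-t)^j/j!$ be the Laguerre polynomials. Expanding the exponentials mode by mode, we get
\[
(\mu|\exp\Bigl(\sum_k\xi_kJ_{-k}\Bigr)\exp\Bigl(\sum_k\zeta_kJ_k\Bigr)|\mu)=\prod_k\cL_{m_k}(-k\xi_k\zeta_k).
\]
Put $c_k=ky_k$, so that $Y=\sum_k m_kc_k$ and $R=\sum_k(m_kc_k)^2$. By \eqref{eq:vertex},
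\[
(\mu|X(\theta)|\mu)=\prod_k\cL_{m_k}(c_k).
\]
Next, $X(\theta)^*X(\theta)$ is the constant term of $V_{-\theta}(z')V_\theta(z)$. With $x=z/z'$, normal ordering of this product yields the formal power series
\[
\exp\Bigl(\sum_kc_kx^k\Bigr)=\frac{(1-x\ee^{\ima\theta})(1-x\ee^{-\ima\theta})}{(1-x)^2}=1+4\sin^2(\theta/2)\sum_{j\ge1}jx^j
\]
as a factor. The expectation of the normally ordered product is the Laurent polynomial
\[
G(x)=\sum_jG_jx^j=\prod_k\cL_{m_k}(g_k),\qquad g_k=c_k(2-x^k-x^{-k}).
\]
Therefore
\begin{equation}\label{eq:second-moment}
\|X(\theta)|\mu)\|^2=G_0+4\sin^2(\theta/2)\sum_{j\ge1}jG_{-j}.
\end{equation}

We have $0\le\binom mj\le m^j$, with $\binom mj=m^j$ for $j=0,1$. Hence, in any commutative unital Banach algebra,
\[
\|\cL_m(g)\|\le\ee^{m\|g\|},\quad\|\cL_m'(g)\|\le m\ee^{m\|g\|},\quad
\|\cL_m(g)-\ee^{-mg}\|\le\tfrac12m^2\|g\|^2\ee^{m\|g\|}.
\]
Replacing the factors one at a time gives $|\prod_k\cL_{m_k}(c_k)-\ee^{-Y}|\le\frac12R\ee^Y$. This is the first claim.

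Now apply the same bounds in the algebra of absolutely convergent Fourier series in $x$, where $\|g_k\|=4c_k$. We obtain
\[
\|G-\ee^{-2Y}\ee^{q}\|\le8R\ee^{4Y},\qquad q(x)=\sum_km_kc_k(x^k+x^{-k}).
\]
On the unit circle $q$ is real and bounded by $2Y$, with mean $0$ and mean square $2R$. So the mean of $\ee^q$ is $1+O(R)$, and $G_0=\ee^{-2Y}+O(R)$. Furthermore, the Leibniz rule for $x\frac{\mathrm d}{\mathrm dx}$ and the bound $c_k\le2\theta$ give
\[
\sum_j|jG_j|\le\ee^{4Y}\sum_k2km_kc_k\le4\ee^{4Y}\theta N .
\]
Since $\theta^3N=\tau^3/\ell$, the right-hand side of \eqref{eq:second-moment} is $\ee^{-2Y}+O(R+\tau^3/\ell)$. Together with the first claim, this proves the second.
\end{proof}

\subsection{The kinetic map}\label{kinetic}

The two preceding lemmas lead to the {\bf kinetic map}
\[
\cN w(\tau)=\frac{1-\exp(-\tau^2K\Gamma w(\tau))}{\tau^2}.
\]
It is real-valued, and $\cN w=K\re w+O(\tau^2)$ if $|w|\le1$.

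\begin{proposition}\label{pr:step}
For all $N$, all $\lambda$ and $0<\tau\le T$,
\begin{align}
\EE_\lambda|w_{\lambda_1}(\tau)-\cN w_\lambda(\tau)|^2&\le\frac C{\ell\tau},\label{eq:step}\\
|\EE_\lambda w_{\lambda_1}(\tau)-K\re w_\lambda(\tau)|&\le C\tau^2 .\label{eq:drift}
\end{align}
\end{proposition}
\begin{proof}
Given $\mu_1$, the variable $X_{\lambda_1}(\theta)$ has the distribution of $X(\theta)$ in the vector $|\mu_1)$. Lemmas \ref{lm:BF} and \ref{lm:FB} give
\[
\EE_\lambda|X_{\lambda_1}(\theta)-\ee^{-Y(\mu_1)}|^2\le C\tau^3/\ell,\qquad
\EE_\lambda|Y(\mu_1)-\tau^2K\Gamma w_\lambda(\tau)|^2\le C\tau^3/\ell .
\]
The exponential is Lipschitz on bounded sets, so \eqref{eq:step} follows on dividing by $\tau^4$. The same lemmas and the bounds $Y\le\tau^2$, $R\le\tau^4$ give
\[
\EE_\lambda X_{\lambda_1}(\theta)=1-\EE_\lambda Y(\mu_1)+O(\tau^4)=1-\tau^2K\re w_\lambda(\tau)+O(\tau^4),
\]
which is \eqref{eq:drift}.
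\end{proof}

\begin{lemma}\label{lm:contraction}
We have $\cN w^\kappa=w^\kappa$ for all $\kappa\in[0,1]$. There is $C_1>0$ such that
\begin{equation}\label{eq:lipschitz}
|\cN w-\cN\tilde w|\le(1+C_1\tau^2)\,K|w-\tilde w|
\end{equation}
on $(0,T]$ whenever $|w|,|\tilde w|\le1$. The function $W(\tau)=\tau^2\ee^{2C_1\tau^2}$ satisfies
\begin{equation}\label{eq:weight}
(1+C_1\tau^2)\,KW\le\tfrac16W .
\end{equation}
\end{lemma}
\begin{proof}
The function $x(\tau)=1-\tau^2w^\kappa(\tau)$ of \eqref{eq:thermal} satisfies $-(\log x)''=(1-x^2)/\tau^2=2\Gamma w^\kappa$, and $\log x$ vanishes at $0$ together with its derivative. Integrating twice gives $-\log x=\tau^2K\Gamma w^\kappa$. This is the first claim.

We have $|\Gamma w-\Gamma\tilde w|\le(1+\tau^2)|w-\tilde w|$. For $|t|\le1+T^2/2$, the derivative of $t\mapsto(1-\ee^{-\tau^2t})/\tau^2$ is positive and at most $1+C\tau^2$. This proves \eqref{eq:lipschitz}.

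Finally, put $\gamma_j=12/((2j+3)(2j+4))$. Termwise integration gives
\[
6(1+C_1\tau^2)KW=\tau^2\sum_{j\ge0}\Bigl(\gamma_j+\frac j2\gamma_{j-1}\Bigr)\frac{(2C_1\tau^2)^j}{j!}.
\]
The bracket equals $1$ for $j=0$. For $j\ge1$ it is less than $1$, since $\gamma_j\le\frac25$ and $j\gamma_{j-1}\le1$.
\end{proof}

\begin{remark}
In terms of $G=(1-\tau^2w)/\tau$, the kinetic map reads $(\log G_{\rm new})''=|G|^2$. This is the Picard iteration mentioned in the introduction.
\end{remark}

For a bounded number of cycles we can already pass to the limit.

\begin{corollary}\label{co:kinetic}
Suppose that $w_{\lambda_0}\to w$ pointwise along a sequence of initial partitions with $N\to\infty$. Then $\EE|w_{\lambda_n}(\tau)-\cN^nw(\tau)|\to0$ for all fixed $n$ and $\tau$. If moreover $(\re w-\kappa)/\tau^2$ is bounded on $(0,T]$ for some $\kappa\in[0,1]$, then $|\cN^nw-w^\kappa|\le C_w6^{-n}$ on $(0,T]$.
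\end{corollary}
\begin{proof}
The first claim follows by induction from \eqref{eq:step}, \eqref{eq:lipschitz} and dominated convergence. The induction also shows that $|\cN^nw|\le1$. Under the second hypothesis, $|\cN w-w^\kappa|$ is bounded by a multiple of $W$. By Lemma \ref{lm:contraction}, each further iteration divides this multiple by $6$.
\end{proof}

\section{Approach to equilibrium}\label{equilibrium}

Corollary \ref{co:kinetic} does not see energy at large momenta. For the {\bf hot electron} $\lambda_0=(N)$, formula \eqref{eq:profile} gives $w=0$, and the local state is still the vacuum after any bounded number of cycles. We must follow the energy through many scales.

\subsection{The energy cascade}\label{cascade}

We define the {\bf thermalized fraction} of $\lambda$ after $n$ cycles by
\[
\kappa_n(\lambda)=\sum_r\pi_r(\lambda)\,\Phi\Bigl(\frac{3n-2\log(|r|/\ell)}{\sqrt{5n}}\Bigr)\in[0,1].
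\]
The last factor is the probability that a normal variable with mean $3n/2$ and variance $5n/4$ exceeds $\log(|r|/\ell)$. Therefore, for fixed $m$,
\begin{equation}\label{eq:slow}
\kappa_n(\lambda)-\kappa_{n-m}(\lambda)\to0\quad\text{as }n\to\infty,\text{ uniformly in }N\text{ and }\lambda .
\end{equation}
Below, $N,n\to\infty$ means that $\min(N,n)\to\infty$.

\begin{proposition}\label{pr:cascade}
For every $\tau\in(0,T]$,
\[
\limsup_{N,n\to\infty}\;\max_\lambda\EE_\lambda|w_{\lambda_n}(\tau)-\kappa_n(\lambda)|\le C\tau^2 .
\]
\end{proposition}
\begin{proof}
Since $\cN$ is real-valued, \eqref{eq:step} gives $\EE_\lambda|\im w_{\lambda_n}(\tau)|^2\le C/(\ell\tau)\to0$. It remains to treat $f_j=\re w_{\lambda_j}$. Write
\[
f_j=Kf_{j-1}+\rho_j+d_j,\qquad d_j=f_j-\EE[f_j\mid\lambda_{j-1}].
\]
Then $|\rho_j(\tau)|\le C\tau^2$ by \eqref{eq:drift}, and
\begin{equation}\label{eq:duhamel}
f_n=K^nf_0+\sum_{i=0}^{n-1}K^i\rho_{n-i}+\sum_{i=0}^{n-1}K^id_{n-i}.
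\end{equation}
The first sum is at most $C\tau^2\sum_i6^{-i}$ in absolute value.

For the other two terms we use a random walk. The substitution $s=\ee^{-t}$ shows that $K^if(\tau)=\EE f(\tau\ee^{-Z_i})$, where $Z_i$ is the sum of $2i$ independent exponential variables, $i$ with mean $1$ and $i$ with mean $\frac12$. Thus $Z_i$ has mean $3i/2$ and variance $5i/4$. For $i\ge1$ its density is bounded by the maximum of the Gamma density of shape $i$, hence by $Ci^{-1/2}$. The sum of these densities over $i\ge1$ has Laplace transform $2/(a^2+3a)$, so it equals $\frac23(1-\ee^{-3t})\le\frac23$ on $t>0$.

Let $b(y)=\min(y,y^{-1/2})$ for $y>0$, and $b_i=K^ib$. As $b\le1$ and $\int_0^\infty b(y)\dd y/y=3$, we obtain
\[
b_i\le Ci^{-1/2}\quad(i\ge1),\qquad\sum_{i\ge0}b_i\le3 .
\]
For each fixed $i$, $b_i(y)\to0$ as $y\to\infty$ by dominated convergence. Consequently
\begin{equation}\label{eq:squares}
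\sum_{i\ge0}b_i(y)^2\le3\sup_ib_i(y)\to0\quad\text{as }y\to\infty .
\end{equation}

The conditional variance of $f_j(\tau)$ is at most its conditional mean square distance from any function of $\lambda_{j-1}$. Comparing with $\cN w_{\lambda_{j-1}}(\tau)$ and with the constant $1$, we get from \eqref{eq:step} and \eqref{eq:profile-bounds} that $\|d_j(\tau)\|_{L^2}\le Cb(\ell\tau)$ on all of $(0,T]$. By Minkowski's inequality, $\|K^id_j(\tau)\|_{L^2}\le Cb_i(\ell\tau)$. The terms of the last sum in \eqref{eq:duhamel} are martingale differences, hence orthogonal. The mean square of that sum is therefore at most $C\sum_ib_i(\ell\tau)^2$. By \eqref{eq:squares} this tends to $0$ as $N\to\infty$, uniformly in $n$ and $\lambda$.

Finally, \eqref{eq:profile} gives $f_0(\tau)=\sum_r\pi_r(\lambda)\sinc(|r|\tau/\ell)+O(1/\ell)$, and we have $|\sinc y-1_{y\le1}|\le b(y)$. Hence
\[
K^nf_0(\tau)=\sum_r\pi_r(\lambda)\,\PP\bigl(Z_n\ge\log(|r|/\ell)+\log\tau\bigr)+O(n^{-1/2})+O(1/\ell).
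\]
The distribution functions in the central limit theorem converge uniformly, and $n^{-1/2}\log\tau\to0$. So $K^nf_0(\tau)-\kappa_n(\lambda)\to0$ uniformly in $\lambda$.
\end{proof}

\subsection{Convergence of the profile}

Proposition \ref{pr:cascade} identifies the profile near $\tau=0$. The contraction property of $\cN$ extends this to all $\tau$.

\begin{proposition}\label{pr:profile}
For every $T>0$,
\[
\lim_{N,n\to\infty}\;\max_\lambda\EE_\lambda\int_0^T|w_{\lambda_n}-w^{\kappa_n(\lambda)}|\dd\tau=0 .
\]
\end{proposition}
\begin{proof}
Take any sequence of triples $(N,n,\lambda)$ with $N,n\to\infty$. For $m\ge0$ define, along this sequence,
\[
D_m(\tau)=\limsup\EE_\lambda|w_{\lambda_{n-m}}(\tau)-w^{\kappa_n(\lambda)}(\tau)| .
\]
By Proposition \ref{pr:cascade}, by \eqref{eq:slow} and by $w^\kappa=\kappa+O(\tau^2)$, we have $D_m\le C\tau^2\le CW$ with $C$ independent of $m$.

On the other hand, $w^\kappa$ is a fixed point of $\cN$. Hence \eqref{eq:step}, \eqref{eq:lipschitz} and the reverse Fatou lemma for bounded functions give
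\[
D_m\le(1+C_1\tau^2)\,KD_{m+1}.
\]
By \eqref{eq:weight} it follows that $D_0\le C6^{-m}W$ for every $m$. So $D_0=0$, and we conclude by dominated convergence.
\end{proof}

\begin{remark}
The Fermi-Dirac function with $\beta=\pi/\sqrt6$ encodes Vershik's limit shape of a uniform random partition \cite{Vershik96}. The uniform measure is stationary for our chain, and Proposition \ref{pr:profile} tells when its profile is reached from a given starting point.
\end{remark}

\subsection{Thermalization and cutoff}\label{main}

We now return from the Markov chain to the unitary evolution. Note that the expectation in the next theorem stands outside the absolute value. The statement is thus about the pure state $U_n\Psi$ for most realizations of the pulses.

\begin{theorem}\label{th:main}
For every local observable $A$,
\[
\lim_{N,n\to\infty}\;\sup_{\Psi\in\cH_N,\,\|\Psi\|=1}\;
\EE\,\Bigl|\,\omega_{U_n\Psi}(A)-\sum_\lambda|\langle\lambda|\Psi\rangle|^2\,\varphi_{\kappa_n(\lambda)}(A)\Bigr|^2=0 .
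\]
\end{theorem}
\begin{proof}
Let $A_N$ be the restriction of $\Pi_NA$ to $\cH_N$. Let $Q$ be the operator which is diagonal in the fermionic basis with entries $Q_\lambda=\varphi_{\kappa_n(\lambda)}(A)$. The difference in the statement equals $\langle U_n\Psi,(A_NU_n-U_nQ)\Psi\rangle$, so it is bounded by $\|(A_NU_n-U_nQ)\Psi\|$.

The first pulse $F_0$ commutes with $Q$ and is independent of the others. Averaging over it removes the cross terms between different $\lambda$. Together with \eqref{eq:chain} this gives
\[
\EE\|(A_NU_n-U_nQ)\Psi\|^2=\sum_\lambda|\langle\lambda|\Psi\rangle|^2\;\EE_\lambda\|(A_N-Q_\lambda)\ket{\lambda_n}\|^2 .
\]
Here
\[
\|(A_N-Q_\lambda)\ket{\lambda_n}\|^2=\|(A_N-\omega_{\lambda_n}(A))\ket{\lambda_n}\|^2+|\omega_{\lambda_n}(A)-\varphi_{\kappa_n(\lambda)}(A)|^2 .
\]
The first term tends to $0$ uniformly, by the second part of Lemma \ref{lm:local}. The second term is at most $2\|A\|\,|\omega_{\lambda_n}(A)-\varphi_{\kappa_n(\lambda)}(A)|$. Its expectation tends to $0$ uniformly in $\lambda$, by the first part of Lemma \ref{lm:local} and Proposition \ref{pr:profile}.
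\end{proof}

To state the consequences we need a thermometer. Let $f(x)=\ee^{\ima x}f_0(x)$, where $f_0\ge0$ is smooth, nonzero and supported in $(0,1)$, and put $A_*=\psi(f)^*\psi(f)$. In \eqref{eq:two-point} we then have $\gamma(\tau)=\ee^{-\ima\tau}\gamma_0(\tau)$ with $\gamma_0\ge0$ even and nonzero. Hence
\[
\varphi_\kappa(A_*)-\varphi_0(A_*)=\int_{-1}^1\gamma_0(\tau)\,\tau\sin\tau\;w^\kappa(\tau)\dd\tau ,
\]
and this is strictly increasing in $\kappa$ by \eqref{eq:thermal}.

\begin{corollary}\label{co:criterion}
Consider a sequence of triples $(N,n,\Psi)$ with $N,n\to\infty$ and $\Psi\in\cH_N$ a unit vector. Then $\omega_{U_n\Psi}(A)\to\varphi_1(A)$ in probability for every local $A$ if and only if
\[
\sum_\lambda|\langle\lambda|\Psi\rangle|^2\kappa_n(\lambda)\to1 .
\]
\end{corollary}
\begin{proof}
The condition says that $\kappa_n(\lambda)\to1$ in probability under the weights $|\langle\lambda|\Psi\rangle|^2$. It is sufficient by Theorem \ref{th:main} and the continuity of $\kappa\mapsto\varphi_\kappa(A)$. It is necessary by the same theorem with $A=A_*$.
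\end{proof}

For example, if the energy of $\Psi$ is carried by momenta which stay bounded as $N\to\infty$, then any $n\to\infty$ suffices, however slowly it grows. For the slowest initial states we obtain the following sharp result.

\begin{corollary}[Cutoff]\label{co:cutoff}
Let $N,n\to\infty$ in such a way that
\[
\frac{n-\frac13\log N}{\sqrt{\log N}}\to s\in[-\infty,\infty],
\]
and put $\kappa_*=\Phi(\sqrt{27/5}\,s)$. Then, for every local observable $A$,
\[
\sup_{\Psi\in\cH_N,\,\|\Psi\|=1}\EE\,|\omega_{U_n\Psi}(A)-\varphi_1(A)|\;\longrightarrow\;
\max_{\kappa_*\le\kappa\le1}|\varphi_\kappa(A)-\varphi_1(A)| .
\]
In particular, all initial states thermalize if and only if $s=+\infty$. For the hot electron $\Psi=\ket{(N)}$ we have $\omega_{U_n\Psi}(A)\to\varphi_{\kappa_*}(A)$ in probability.
\end{corollary}
\begin{proof}
We have $\Phi\bigl((3n-\log N)/\sqrt{5n}\bigr)\to\kappa_*$. For finite $s$ this is a direct computation, and for $s=\pm\infty$ it follows because the argument of $\Phi$ increases with $n$. Since $2\log(|r|/\ell)\le\log N$ whenever $\pi_r(\lambda)\neq0$, we get $\liminf\min_\lambda\kappa_n(\lambda)\ge\kappa_*$. The upper bound now follows from Theorem \ref{th:main}.

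For the lower bound, fix $0<\alpha\le1$ and put $m=\lfloor\sqrt{(1-\alpha)N}\rfloor$. For large $N$ let $\lambda$ consist of one row of length $N-m^2$ and $m$ rows of length $m$. The mode $r=N-m^2-\frac12$ carries the fraction $\alpha+o(1)$ of the energy, and all other excited modes have $|r|\le2\ell$. Hence $\kappa_n(\lambda)\to\alpha\kappa_*+1-\alpha$. These values are dense in $[\kappa_*,1]$, and we apply Theorem \ref{th:main} to $\Psi=\ket\lambda$. The hot electron is the case $\alpha=1$. For $A=A_*$ the limit in the statement vanishes only if $\kappa_*=1$.
\end{proof}

\section{Conclusion and outlook}\label{conclusion}

We have shown that two integrable perturbations of the chiral fermion, applied in turn, bring every vector of $\cH_N$ to the Fermi-Dirac state of the same energy. Neither a bath nor a hypothesis on eigenstates is needed. After a large number of cycles the local state is always a mixture of thermal states, and its temperatures are given by an explicit functional of the initial energy distribution. The number of cycles which is necessary and sufficient for all initial states is $\frac13\log N$, up to a window of order $\sqrt{\log N}$.

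The result has two limitations. The first is that the pulses are independent, which is essential for \eqref{eq:chain}. We have proved nothing about the powers of a single unitary $FB$, or about the time-independent Hamiltonian which contains both perturbations. Thermalization in these two cases remains open.

The second is that our cutoff concerns local observables. Proposition \ref{pr:profile} does not give an upper bound on the mixing time of the chain $(\lambda_n)$ in total variation. A few fermions of very large momentum can carry a negligible part of the energy and still distinguish $\lambda_n$ from a uniform partition. It would be interesting to know whether the chain also has a cutoff in this stronger sense, and at which multiple of $\log N$.

\begin{thebibliography}{99}

\bibitem{BT13} M.~Bischoff and Y.~Tanimoto, Construction of wedge-local nets of observables through Longo-Witten endomorphisms.~II, \emph{Comm. Math. Phys.} 317 (2013), 667--695.

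\bibitem{BGHS25} S.~Bravyi, D.~Gosset, V.~Havlicek and L.~Schatzki, Classical and quantum algorithms for characters of the symmetric group, arXiv:2501.12579.

\bibitem{CQS25} P.~Caputo, M.~Quattropani and F.~Sau, A universal cutoff phenomenon for mean-field exchange models, arXiv:2506.12816.

\bibitem{CDSZ22} S.~Chatterjee, P.~Diaconis, A.~Sly and L.~Zhang, A phase transition for repeated averages, \emph{Ann. Probab.} 50 (2022), 1--17.

\bibitem{FMGR21} S.~G.~Fischer, Y.~Meir, Y.~Gefen and B.~Rosenow, Near-frozen non-equilibrium state at high energy in an integrable system, arXiv:2108.00685.

\bibitem{KR87} V.~G.~Kac and A.~K.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem{KC11} D.~L.~Kovrizhin and J.~T.~Chalker, Equilibration of integer quantum Hall edge states, \emph{Phys. Rev. B} 84 (2011), 085105, arXiv:1009.4555.

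\bibitem{lS10} H.~le~Sueur, C.~Altimiras, U.~Gennser, A.~Cavanna, D.~Mailly and F.~Pierre, Energy relaxation in the integer quantum Hall regime, \emph{Phys. Rev. Lett.} 105 (2010), 056803, arXiv:1003.4962.

\bibitem{LS12} I.~P.~Levkivskyi and E.~V.~Sukhorukov, Energy relaxation at quantum Hall edge, arXiv:1111.3560.

\bibitem{NHKW17} Y.~Nakata, C.~Hirche, M.~Koashi and A.~Winter, Efficient quantum pseudorandomness with nearly time-independent Hamiltonian dynamics, \emph{Phys. Rev. X} 7 (2017), 021006.

\bibitem{PC24} S.~Pilatowsky-Cameo and S.~Choi, Quantum thermalization must occur in translation-invariant systems at high temperature, arXiv:2409.07516.

\bibitem{PGM15} I.~V.~Protopopov, D.~B.~Gutman and A.~D.~Mirlin, Equilibration in a chiral Luttinger liquid, arXiv:1412.7942.

\bibitem{RSTTV24} B.~Roos, S.~Sugimoto, S.~Teufel, R.~Tumulka and C.~Vogel, Macroscopic thermalization for highly degenerate Hamiltonians after slight perturbation, arXiv:2408.15832.

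\bibitem{ST24} N.~Shiraishi and H.~Tasaki, Nature abhors a vacuum: a simple rigorous example of thermalization in an isolated macroscopic quantum system, \emph{J. Stat. Phys.} 191 (2024), 82.

\bibitem{Vershik96} A.~M.~Vershik, Statistical mechanics of combinatorial partitions, and their limit shapes, \emph{Funct. Anal. Appl.} 30 (1996), 90--105.

\bibitem{Zagier16} D.~Zagier, Partitions, quasimodular forms, and the Bloch-Okounkov theorem, \emph{Ramanujan J.} 41 (2016), 345--368.

\bibitem{XX26} Provable subsystem thermalization from macroscopically nonuniform initial states, preprint (2026), arXiv:2612.33816.

\end{thebibliography}

\end{document}
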